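\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\defeq}{\coloneqq}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dtv}{\dd_{\mathsf{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Law}{\operatorname{Law}}

\title[Cutoff in the TK model by a time change]{A short proof of the
cutoff profiles in the Togashi--Kaneko model with weak mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the bulk and worst-case total
variation cutoff profiles found by KhudaBukhsh and Xiang for a
two-species Togashi--Kaneko model with $n$ particles and weak mutations.
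From any initial configuration, the law of the model at time $t$ is
within $O(\sqrt{t/n})$ of that of $n$ independent spins run with a common
random clock. The clock concentrates once both species are numerous, and
a spectral inequality for reversible chains allows us to treat it as
deterministic. Both profiles then follow from one central limit theorem
for product measures.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

We give a new proof of the cutoff theorems of KhudaBukhsh and Xiang
\cite[Theorems~1--3]{KX} for a two-species Togashi--Kaneko (TK) model.
We obtain the theorems in full: for the configuration law, for all
positive parameters, and with the identification of the worst initial
configurations. The proof rests on the observation that, up to a
negligible error, the particles interact only through the speed at which
they are all updated.

A sequence of Markov chains has cutoff if its distance to equilibrium
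falls from one to zero in a window much shorter than the mixing time
\cite{AD}. The limiting shape of the fall is the cutoff profile. For
independent spins the profile is Gaussian, as Diaconis, Graham and
Morrison \cite{DGM} showed for the walk on the hypercube. We reduce the
TK model to a biased version of that example.

\subsection{The Togashi--Kaneko model}

Togashi and Kaneko \cite{TK} introduced their model to study
autocatalytic reactions among small numbers of molecules. The variant of
\cite{KX} has $n$ particles with types $0$ and $1$, and fixed parameters
$\kappa_1,\kappa_2,\iota_1,\iota_2>0$. If $m$ denotes the current density
of type $1$, each particle switches at the rate
\begin{equation}\label{eq:model}
 0\to1:\quad \kappa_1m(1-m)+\frac{\iota_1}{n}(1-m),\qquad
 1\to0:\quad \kappa_2m(1-m)+\frac{\iota_2}{n}m .
\end{equation}
The terms of order $1/n$ are the mutations. From a density inside
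$(0,1)$, the profile is the distance between two Gaussian laws. From the
boundary, a rare species needs a random time to become established.
Mixing is then slower, and one of the Gaussians becomes a Gaussian
mixture.

\subsection{The time change and the effect of the boundary}

Without mutations, both rates in \eqref{eq:model} are constant multiples
of $m(1-m)$. The chain is then a system of independent spins whose clock
runs at a speed proportional to $m(1-m)$. With mutations, we use a speed
proportional to
\[
 \Bigl(m+\frac{\iota_1}{\kappa_1n}\Bigr)
 \Bigl(1-m+\frac{\iota_2}{\kappa_2n}\Bigr).
\]
This reproduces \eqref{eq:model} at a relative entropy cost of $O(1/n)$
per unit time, even on the boundary.

One difficulty remains. The time-changed chain has an exact product law
at a certain stopping time, and we need its law at a deterministic time.
Concentration of the stopping time is not enough, because the stopping
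time is correlated with the configuration and many spins flip within its
range of fluctuation. Lemma~\ref{lem:derandom} resolves this using
reversibility. The resulting approximation holds as soon as the minority
count tends to infinity, however slowly. Near the boundary it is
therefore enough to understand a fixed number of births.

\subsection{Relation to earlier work and proof strategy}

The bulk argument of \cite{KX} combines quantitative central limit
theorems for two block densities, proved by Stein's method, with
stability estimates for the mean-field equation, two applications of
Yau's entropy method, and a restart coupling. The worst-case argument
adds entrance-time estimates up to a macroscopic density, a unimodality
theorem for birth--death chains, and a coupling which erases the initial
labels. None of these steps is needed here, nor is the formula for the
invariant measure. We invoke no result of \cite{KX}, and our external
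inputs are textbook facts.

We do keep several ideas from \cite{KX}. One is to compare with a product
measure and expand its likelihood ratio, as is also done in \cite{GJMM}.
Another is to restart the chain after its early growth, which is that of
a birth process with immigration. The gamma limit for that process is
classical \cite{Tavare}, and the description of boundary escape by a
random time shift is developed in \cite{BHKK}. The optimisation in
Section~\ref{sec:theorems} and the elementary properties of the profile
in Lemma~\ref{lem:Psi} also follow \cite{KX}.

Passing from stopping times to deterministic times is a familiar theme
for reversible chains; see \cite{PS}. In Lemma~\ref{lem:derandom} we
control the random remaining time by a function which dominates all of
its likely values at once. This idea comes from Basu, Hermon and Peres
\cite{BHP}, who use Starr's maximal inequality and lose a multiple of the
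relaxation time. That loss would hide the profile here, so we use a
derivative bound on a short time interval instead.

A related hypercube walk with a density-dependent speed was shown to have
cutoff by Ben-Hamou and Peres \cite{BP}, using hitting times and
couplings. Barbour, Brightwell and Luczak \cite{BBL} prove cutoff for
general density-dependent chains near a stable equilibrium. Gaussian
profiles for urn models have been obtained by diffusion approximation
followed by a local coupling \cite{OTS,GP}. Our argument uses neither of
these two steps, but it does depend on the common factor in
\eqref{eq:model}.

\subsection{Organisation of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:results} contain the notation and
the statements. We construct the time change in Section~\ref{sec:time}
and deduce the product approximation in Section~\ref{sec:derandom}.
Section~\ref{sec:profiles} finds the profile along each kind of initial
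sequence, and Section~\ref{sec:theorems} deduces the theorems. Two
elementary lemmas on Gaussian mixtures are proved in
Appendix~\ref{app:gauss}.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{The model}

Put
\[
 \kappa\defeq\kappa_1+\kappa_2,\quad
 \alpha\defeq\frac{\kappa_1}{\kappa},\quad
 \beta\defeq\frac{\kappa_2}{\kappa},\quad
 \gamma\defeq\max\{\alpha,\beta\},\quad
 \lambda\defeq\frac{\kappa_1\kappa_2}{\kappa},\quad
 \ell_j\defeq\frac{\iota_j}{\kappa_j}.
\]
Thus $\alpha+\beta=1$ and $\lambda=\beta\kappa_1=\alpha\kappa_2$. Our
$\alpha$ and $\lambda$ are the $\alpha_*$ and $\lambda_*$ of \cite{KX}.
Positive constants $c,C$ depend only on the four parameters, unless a
subscript indicates otherwise.

For $\sigma\in\Omega_n\defeq\{0,1\}^n$, let $K(\sigma)$ be its number of
ones. When $\sigma$ is understood, we write
\[
 k=K(\sigma),\qquad m=k/n,\qquad d=\min\{k,n-k\},
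\]
and call $d$ the \emph{minority count}. By \eqref{eq:model}, the TK chain
$(X(t))_{t\ge0}$ flips site $x$ at rate
\begin{equation}\label{eq:rates}
 c_x(\sigma)=\frac1{n^2}
 \begin{cases}
  \kappa_1(k+\ell_1)(n-k),&\sigma_x=0,\\
  \kappa_2\,k\,(n-k+\ell_2),&\sigma_x=1.
 \end{cases}
\end{equation}
These rates are all positive, so there is a unique invariant law $\mu_n$.
Exchanging the two types swaps $(\kappa_1,\iota_1,\alpha)$ with
$(\kappa_2,\iota_2,\beta)$.

\subsection{Distance to stationarity}

Let $P_t$ be the transition kernel of $X$, and set
$\mathscr D_n(t;\sigma)\defeq\dtv(P_t(\sigma,\cdot),\mu_n)$. Its maximum
over all $\sigma$ is $\mathscr D_n(t)$. Its maximum over the $\sigma$ with
$m\in[\varepsilon_0,1-\varepsilon_0]$ is
$\mathscr D_{n,\varepsilon_0}(t)$. All three are nonincreasing in $t$.
The first times at which the two maxima are at most $\epsilon$ are denoted
by $t^{(n)}_{\mathrm{mix}}(\epsilon)$ and
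$t^{(n)}_{\mathrm{mix},\varepsilon_0}(\epsilon)$.

Let $Z$ be standard normal, with distribution function $\Phi$. For an
independent random variable $R$ with values in $[0,\infty)$, define the
number
\[
 \Psi(R)\defeq\dtv\bigl(\Law(Z+R),\Law(Z)\bigr).
\]
For a constant $R=a$ this equals $\mathcal G(a)\defeq2\Phi(a/2)-1$.

\subsection{Product measures and independent spins}

Let $\nu\defeq\mathrm{Ber}(\alpha)^{\otimes n}$ and
$\hat\sigma_x\defeq(\sigma_x-\alpha)/\sqrt{\alpha\beta}$. Under $\nu$
these coordinates are independent and bounded, with mean zero and
variance one. With $|\cdot|$ the Euclidean norm,
\begin{equation}\label{eq:norm}
 |\hat\sigma|^2=n\,\frac{(1-m)\alpha^2+m\beta^2}{\alpha\beta}\in[cn,Cn].
\end{equation}
For $h\in\R^n$, put
\[
 f_h(\eta)\defeq\prod_{x=1}^n(1+h_x\hat\eta_x),\qquad
 \nu_h\defeq f_h\,\nu .
\]
We call $h$ \emph{admissible} if no factor can be negative. In that case
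$\nu_h$ is a product probability measure.

The \emph{free chain} $(\eta(u))_{u\ge0}$ resamples each spin from
$\mathrm{Ber}(\alpha)$ at rate one. Its flip rates are
$q_x(\sigma)\defeq\alpha(1-\sigma_x)+\beta\sigma_x$, and it is reversible
for $\nu$. Started from $\sigma$, its spins are independent with means
$\alpha+e^{-u}(\sigma_x-\alpha)$, which says that
\begin{equation}\label{eq:free}
 \Law(\eta(u))=\nu_{e^{-u}\hat\sigma}.
\end{equation}

\section{Main results}\label{sec:results}

Theorems~\ref{thm:single}--\ref{thm:worst} are the three cutoff theorems
of \cite{KX}. Their proofs are completed in Section~\ref{sec:theorems}.
Define $H(m)\defeq m^\beta(1-m)^\alpha$, $H_*\defeq H(\alpha)$, and
\[
 t_n\defeq\frac{\log n}{2\lambda},\qquad
 T_n\defeq t_n+\frac{\log n}{\min\{\kappa_1,\kappa_2\}},\qquad
 r(m)\defeq\frac{H_*}{H(m)}
 \sqrt{\frac{(1-m)\alpha^2+m\beta^2}{\alpha\beta}} .
\]

\subsection{Convergence and bulk cutoff profiles}

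\begin{thm}[Profile from a bulk configuration]\label{thm:single}
If $\sigma_n\in\Omega_n$ and $K(\sigma_n)/n\to m\in(0,1)$, then, locally
uniformly in $s\in\R$,
\[
 \mathscr D_n(t_n+s/\lambda;\sigma_n)\longrightarrow
 \mathcal G\bigl(r(m)e^{-s}\bigr).
\]
\end{thm}

\begin{thm}[Bulk cutoff profile]\label{thm:bulk}
Let $\varepsilon_0\in(0,1/2)$, and let $r^*$ be the maximum of $r$ on
$[\varepsilon_0,1-\varepsilon_0]$. Then
$\mathscr D_{n,\varepsilon_0}(t_n+s/\lambda)\to\mathcal G(r^*e^{-s})$
locally uniformly in $s$, and for $0<\epsilon<1$,
\[
 t^{(n)}_{\mathrm{mix},\varepsilon_0}(\epsilon)
 =t_n+\frac1\lambda\log\frac{r^*}{\mathcal G^{-1}(\epsilon)}+o(1).
\]
\end{thm}

\subsection{Worst-case cutoff profile}

For an integer $k\ge0$, take $W_{0,k}\sim\mathrm{Gamma}(k+\ell_1,1)$ and
$W_{1,k}\sim\mathrm{Gamma}(k+\ell_2,1)$, and set
\begin{gather*}
 R_{0,k}\defeq H_*\sqrt{\alpha/\beta}\;W_{0,k}^{-\beta},\qquad
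 R_{1,k}\defeq H_*\sqrt{\beta/\alpha}\;W_{1,k}^{-\alpha},\\
 \mathcal P_i(s)\defeq\sup_{z\in\R}
 \bigl\{\E\,\Phi(z+e^{-s}R_{i,0})-\Phi(z)\bigr\},\qquad i=0,1.
\end{gather*}

\begin{thm}[Worst-case cutoff profile]\label{thm:worst}
Locally uniformly in $s\in\R$,
\[
 \mathscr D_n(T_n+s/\lambda)\longrightarrow\mathcal P(s)\defeq
 \begin{cases}
  \mathcal P_0(s),&\kappa_1<\kappa_2,\\
  \mathcal P_1(s),&\kappa_1>\kappa_2,\\
  \max\{\mathcal P_0(s),\mathcal P_1(s)\},&\kappa_1=\kappa_2.
 \end{cases}
\]
In addition, the following hold.
\begin{enumerate}
\item[(i)] $\mathcal P$ is a continuous, strictly decreasing bijection
from $\R$ onto $(0,1)$, and
$t^{(n)}_{\mathrm{mix}}(\epsilon)
=T_n+\lambda^{-1}\mathcal P^{-1}(\epsilon)+o(1)$ for $0<\epsilon<1$.
\item[(ii)] For $0<\delta<1$ and $s\in\R$, we have
$\mathscr D_n((1-\delta)T_n)\to1$, $\mathscr D_n((1+\delta)T_n)\to0$ and
$\mathscr D_n(t_n+s/\lambda)\to1$.
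\item[(iii)] The all-zero initial configuration has profile $\mathcal P$
if $\kappa_1<\kappa_2$, or if $\kappa_1=\kappa_2$ and
$\iota_1\le\iota_2$. The all-one configuration has profile $\mathcal P$
if $\kappa_1>\kappa_2$, or if $\kappa_1=\kappa_2$ and
$\iota_1\ge\iota_2$.
\end{enumerate}
\end{thm}

\subsection{Approximation by a product measure}

The three theorems come from one estimate. For $\sigma$ with $d\ge1$ and
$t\in\R$, define
\begin{equation}\label{eq:h}
 h(\sigma,t)\defeq e^{-\lambda(t-\delta)}\,\frac{H_*}{H(m)}\,\hat\sigma,
 \qquad\text{where }\delta\defeq d^{-1/5}.
\end{equation}
The shift $\delta$ is a convenience which disappears in the limit. Since
$\frac12(d/n)^\gamma\le H(m)\le1$, \eqref{eq:norm} gives
\begin{equation}\label{eq:hbound}
 |h(\sigma,t)|\le C\,n^{\gamma+1/2}e^{-\lambda t}\,d^{-\gamma}.
\end{equation}

\begin{prop}[Product approximation]\label{prop:product}
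For every $M>0$ there is $C_M$ such that the following holds for all
large $n$. Suppose that $d\ge1$, $t\le M\log n$, and that
$h=h(\sigma,t)$ satisfies $|h|\le M$. Then $t\ge0$, the vector $h$ is
admissible, and
\[
 \dtv\bigl(P_t(\sigma,\cdot),\nu_h\bigr)
 \le C_M\bigl(d^{-1/10}+n^{-1/10}\log n\bigr).
\]
\end{prop}

Its proof occupies the next two sections.

\section{Approximation via a time change}\label{sec:time}

Define the \emph{speed} and the \emph{clock} by
\[
 v(\sigma)\defeq\frac{\kappa(k+\ell_1)(n-k+\ell_2)}{n^2},\qquad
 A(u)\defeq\int_0^u\frac{\dd w}{v(\eta(w))},
\]
and define $Y$ by $Y(A(u))=\eta(u)$. This divides each holding time of
the free chain by the current speed. Hence $Y$ is the Markov chain with
flip rates $\tilde c_x=vq_x$, and it is reversible for
\begin{equation}\label{eq:pi}
 \pi\defeq\frac{\nu}{z_nv},\qquad z_n\defeq\E_\nu[1/v].
\end{equation}
Moreover $A(u)=\inf\{t:\int_0^tv(Y(w))\,\dd w\ge u\}$ is a stopping time
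for $Y$.

\subsection{Comparison with the TK model}

\begin{lemma}[Cost of the time change]\label{lem:entropy}
If $X(0)=Y(0)=\sigma$, then
$\dtv(\Law(X(t)),\Law(Y(t)))\le C\sqrt{t/n}$ for all $\sigma\in\Omega_n$
and $t\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
The log-likelihood ratio of the two path laws on $[0,t]$ is the sum of
$\log(\tilde c_x/c_x)$ over the jumps, minus the time integral of
$\sum_x(\tilde c_x-c_x)$; see \cite[Appendix~1]{KL}. The relative entropy
of the path law of $Y$ with respect to that of $X$ is therefore
\[
 \E\int_0^t\sum_x
 \Bigl(\tilde c_x\log\frac{\tilde c_x}{c_x}-\tilde c_x+c_x\Bigr)(Y(w))\,\dd w
 \le t\,\max_{\Omega_n}\sum_x\frac{(\tilde c_x-c_x)^2}{c_x},
\]
where we used $\log y\le y-1$. In a configuration with $k$ ones,
$\tilde c_x-c_x$ equals $\kappa_1\ell_2(k+\ell_1)/n^2$ at each of the
$n-k$ zeros, and $\kappa_2\ell_1(n-k+\ell_2)/n^2$ at each of the $k$
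ones. By \eqref{eq:rates},
\[
 \sum_x\frac{(\tilde c_x-c_x)^2}{c_x}
 \le\frac{\kappa_1\ell_2^2(k+\ell_1)+\kappa_2\ell_1^2(n-k+\ell_2)}{n^2}
 \le\frac Cn .
\]
Pinsker's inequality finishes the proof.
\end{proof}

\subsection{Concentration of the clock}

Only the one-time marginals of the free chain enter the next estimate.

\begin{lemma}[Clock estimate]\label{lem:clock}
We have $z_n\le C$. If $\eta(0)=\sigma$ with $d\ge1$, then for $u\ge1$,
\[
 \E\Bigl|\lambda A(u)-u-\log\frac{H_*}{H(m)}\Bigr|
 \le C\bigl(d^{-1/2}+un^{-1/2}+e^{-u}\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Let $N$ be a sum of independent Bernoulli variables with $\E N=a>0$, and
let $\ell\in\{\ell_1,\ell_2\}$. Then
\begin{equation}\label{eq:inverse}
 \E\Bigl|\frac a{N+\ell}-1\Bigr|\le Ca^{-1/2}.
\end{equation}
Indeed, the integrand is at most $1+a/\ell$. This settles the case
$a\le1$. By Chernoff's bound, it also shows that $\{N<a/2\}$ contributes
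at most $(1+a/\ell)e^{-a/8}$. On $\{N\ge a/2\}$ the integrand is at most
$2(|N-a|+\ell)/a$, and $\E|N-a|\le\sqrt a$.

Now let $\eta$ have independent spins and $\E K(\eta)=np$, with $0<p<1$.
By partial fractions,
\[
 \frac\lambda{v(\eta)}=\frac{n}{n+\ell_1+\ell_2}\;\alpha\beta
 \Bigl(\frac n{K(\eta)+\ell_1}+\frac n{n-K(\eta)+\ell_2}\Bigr).
\]
The first factor is $1+O(1/n)$. Applying \eqref{eq:inverse} to $K(\eta)$
and $n-K(\eta)$ gives
\begin{equation}\label{eq:speed}
 \E\Bigl|\frac\lambda{v(\eta)}-\frac{\alpha\beta}{p(1-p)}\Bigr|
 \le\frac C{\sqrt n}\bigl(p^{-3/2}+(1-p)^{-3/2}\bigr).
\end{equation}
The case $\eta\sim\nu$ shows that $z_n\le C$.

For $\eta=\eta(w)$, the mean density is
$p_w=me^{-w}+\alpha(1-e^{-w})$. It satisfies
\[
 p_w\ge c\,(m+\min\{w,1\}),\qquad 1-p_w\ge c\,(1-m+\min\{w,1\}).
\]
The integral over $w\in[0,u]$ of the right side of \eqref{eq:speed} is
thus at most
\[
 Cn^{-1/2}\bigl(m^{-1/2}+(1-m)^{-1/2}+u\bigr)
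 \le C\bigl(d^{-1/2}+un^{-1/2}\bigr).
\]
Finally, since $\dot p_w=\alpha-p_w$,
\[
 \frac{\dd}{\dd w}\log H(p_w)
 =(\alpha-p_w)\Bigl(\frac\beta{p_w}-\frac\alpha{1-p_w}\Bigr)
 =\frac{\alpha\beta}{p_w(1-p_w)}-1 .
\]
So the deterministic term in \eqref{eq:speed} integrates to
$u+\log(H(p_u)/H(m))$. For $u\ge1$ we have
$|\log H(p_u)-\log H_*|\le Ce^{-u}$, and the lemma follows.
\end{proof}

\section{From a stopping time to a deterministic time}
\label{sec:derandom}

\subsection{A spectral inequality}

In the next lemma $Y$ may be any irreducible continuous-time chain on a
finite set, reversible for a probability measure $\pi$, with any initial
law. Write $L$ for its generator, $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ for the inner product and norm of $L^2(\pi)$, and
$\mathcal E(g)\defeq-\langle g,Lg\rangle$.

\begin{lemma}[Replacing a stopping time]\label{lem:derandom}
Let $\tau$ be a finite stopping time such that $Y(\tau)$ has law $g\pi$.
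For $t\ge0$ and $0<\delta\le1/2$,
\[
 \dtv\bigl(\Law(Y(t)),g\pi\bigr)
 \le\PP\bigl(|\tau+\delta-t|>\delta^2\bigr)
 +2\delta\|g\|+\sqrt{\delta\,\mathcal E(g)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:derandom}]
The operator $-L$ is self-adjoint and nonnegative. For $a\ge0$ we have
$ae^{-a}\le1/2$ and $(1-e^{-a})^2\le a$. Expanding in eigenfunctions, we
obtain, for any function $\varphi$ and $w>0$,
\begin{equation}\label{eq:spectral}
 \|Le^{wL}\varphi\|\le\frac{\|\varphi\|}{2w},\qquad
 \|e^{\delta L}g-g\|^2\le\delta\,\mathcal E(g).
\end{equation}
Let $\varphi$ be the indicator of a set, and put
\[
 G(y)\defeq\int_{\delta-\delta^2}^{\delta+\delta^2}
 |Le^{wL}\varphi(y)|\,\dd w .
\]
Here $w\ge\delta/2$, so $\|G\|\le2\delta$ by \eqref{eq:spectral}.

The event $B=\{|\tau+\delta-t|\le\delta^2\}$ belongs to
$\mathcal F_\tau$. On $B$ we have $\tau<t$, and the strong Markov
property gives
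$\E[\varphi(Y(t))\mid\mathcal F_\tau]=e^{(t-\tau)L}\varphi(Y(\tau))$.
This conditional expectation differs from $e^{\delta L}\varphi(Y(\tau))$
by at most $G(Y(\tau))$ on $B$, and by at most one off $B$. Hence
\[
 \bigl|\E\varphi(Y(t))-\langle g,e^{\delta L}\varphi\rangle\bigr|
 \le\PP(B^c)+\langle g,G\rangle\le\PP(B^c)+2\delta\|g\| .
\]
No independence between $\tau$ and $Y(\tau)$ was used. By
self-adjointness and \eqref{eq:spectral},
$\langle g,e^{\delta L}\varphi\rangle$ is within
$\sqrt{\delta\,\mathcal E(g)}$ of $\langle g,\varphi\rangle$.
\end{proof}

\subsection{Proof of the product approximation}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Let $\delta=d^{-1/5}$ and
\[
 u\defeq\lambda(t-\delta)-\log\frac{H_*}{H(m)},
 \qquad\text{so that}\qquad h=e^{-u}\hat\sigma .
\]
From $|h|\le M$ and \eqref{eq:norm} we get $e^{-u}\le C_Mn^{-1/2}$. From
$H\le1$ we get $u\le\lambda t-\log H_*$. For large $n$ it follows that
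$t\ge0$ and $1\le u\le C_M\log n$, and $h$ is admissible by
\eqref{eq:free}. We may assume $\delta\le1/2$, since for $d<32$ the claim
holds with $C_M=2$.

Start $Y$ at $\sigma$ and apply Lemma~\ref{lem:derandom} with
$\tau=A(u)$. By \eqref{eq:free} and \eqref{eq:pi}, the law of
$Y(\tau)=\eta(u)$ is $\nu_h=g\pi$, where $g=z_nvf_h$. By
Lemma~\ref{lem:clock} and Markov's inequality,
\[
 \PP\bigl(|\tau+\delta-t|>\delta^2\bigr)
 \le C_M\,d^{2/5}\bigl(d^{-1/2}+n^{-1/2}\log n\bigr)
 \le C_M\bigl(d^{-1/10}+n^{-1/10}\log n\bigr).
\]
Next, $z_n\le C$, $v\le C$ and
$\E_\nu[f_h^2]=\prod_x(1+h_x^2)\le e^{M^2}$. Thus
$\|g\|^2=z_n\E_\nu[vf_h^2]\le C_M$.

Write $\nabla_x$ for the increment of a function when site $x$ is
flipped. We have $|\nabla_xv|\le C/n$. Since $|h_x|\le C_Mn^{-1/2}$, we
also have $|\nabla_xf_h|\le C_Mn^{-1/2}f_h$ for large $n$. Hence
$|\nabla_x(vf_h)|\le C_Mn^{-1/2}f_h$, and
\[
 \mathcal E(g)=\frac12\sum_x\E_\pi\bigl[vq_x(\nabla_xg)^2\bigr]
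 =\frac{z_n}2\sum_x\E_\nu\bigl[q_x(\nabla_x(vf_h))^2\bigr]\le C_M .
\]
The last two terms in Lemma~\ref{lem:derandom} are therefore at most
$C_M\sqrt\delta=C_Md^{-1/10}$. By Lemma~\ref{lem:entropy}, replacing
$Y(t)$ by $X(t)$ costs at most $C_M\sqrt{(\log n)/n}$.
\end{proof}

\section{Profiles from the bulk and from the boundary}
\label{sec:profiles}

\subsection{The random boundary delay}

\begin{lemma}[Early growth]\label{lem:gamma}
Fix $k\ge0$ and start $X$ with $k$ ones. There are integers
$j_n\to\infty$ with $j_n=o(n)$ such that the first time $\theta_n$ at
which $K(X)=j_n$ satisfies
$j_ne^{-\kappa_1\theta_n}\Rightarrow W_{0,k}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
By \eqref{eq:rates}, $K(X)$ is a birth--death chain. At a fixed state
$i$, as $n\to\infty$, its birth rate tends to $\kappa_1(i+\ell_1)$ and
its death rate tends to zero. For fixed $j>k$, the hitting time
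$\theta_{n,j}$ of $j$ therefore satisfies
\[
 e^{-\kappa_1\theta_{n,j}}\Rightarrow
 U_j\defeq\prod_{i=k}^{j-1}e^{-E_i/(i+\ell_1)},
\]
where the $E_i$ are independent standard exponentials. For every integer
$p\ge1$, as $j\to\infty$,
\[
 \E(jU_j)^p=j^p\prod_{i=k}^{j-1}\frac{i+\ell_1}{i+\ell_1+p}
 =\prod_{i=0}^{p-1}\frac{j\,(k+\ell_1+i)}{j+\ell_1+i}
 \longrightarrow\E W_{0,k}^p .
\]
Gamma laws are determined by their moments, so $jU_j\Rightarrow W_{0,k}$.
Weak convergence is metrisable, so it suffices to let $j=j_n$ tend to
infinity slowly enough.
\end{proof}

\subsection{The profile along an initial sequence}

Every sequence of configurations has a subsequence along which either the
minority count diverges, or the number of ones is constant, or the number
of zeros is constant. The next proposition treats these three cases.

\begin{prop}[Three kinds of initial sequence]\label{prop:cases}
Let $\sigma_n\in\Omega_n$, $0\le t_n'=O(\log n)$, $a\in[0,\infty)$, and
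let $k\ge0$ be a fixed integer. As $n\to\infty$, possibly along a
subsequence, $\mathscr D_n(t_n';\sigma_n)$ converges to
\begin{enumerate}
\item[(a)] $\mathcal G(a)$, if the minority count of $\sigma_n$ tends to
infinity and $|h(\sigma_n,t_n')|\to a$;
\item[(b)] $\Psi(aR_{0,k})$, if $\sigma_n$ has $k$ ones and
$n^{\beta+1/2}e^{-\lambda t_n'}\to a$;
\item[(c)] $\Psi(aR_{1,k})$, if $\sigma_n$ has $k$ zeros and
$n^{\alpha+1/2}e^{-\lambda t_n'}\to a$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:cases}]
We first prove the three limits for the distance to $\nu$, and then show
that $\dtv(\mu_n,\nu)\to0$.

\emph{Growing minorities.} In case (a), apply
Proposition~\ref{prop:product}, and then Lemma~\ref{lem:clt} with
$h_n=h(\sigma_n,t_n')$ and $e_n=\hat\sigma_n/|\hat\sigma_n|$.

\emph{Fixed minorities.} In case (b), take $j_n$ and $\theta_n$ from
Lemma~\ref{lem:gamma}, and put
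\[
 \xi_n\defeq X(\theta_n),\qquad
 h_n'\defeq h(\xi_n,t_n'-\theta_n),\qquad
 e_n\defeq-n^{-1/2}(1,\dots,1).
\]
Since $\xi_n$ has $j_n=o(n)$ ones,
\[
 \bigl|\hat\xi_n-\sqrt{n\alpha/\beta}\;e_n\bigr|
 =\sqrt{j_n/(\alpha\beta)}=o(\sqrt n),
 \qquad H(j_n/n)\sim(j_n/n)^\beta .
\]
Thus the unit vector $h_n'/|h_n'|$ is within $o(1)$ of $e_n$. Using
\eqref{eq:h}, $j_n\to\infty$ and $\lambda=\beta\kappa_1$, we also find
\[
 |h_n'|=(1+o(1))\,H_*\sqrt{\alpha/\beta}\;
 n^{\beta+1/2}e^{-\lambda t_n'}
 \bigl(j_ne^{-\kappa_1\theta_n}\bigr)^{-\beta}\Rightarrow aR_{0,k}.
\]
Let $h_n=h_n'$ when this vector is admissible, and $h_n=0$ otherwise.
Fix $M$ large enough that $t_n'\le M\log n$. For large $n$, on the event
$\{|h_n'|\le M\}\in\mathcal F_{\theta_n}$,
Proposition~\ref{prop:product} shows that $\theta_n\le t_n'$, that
$h_n=h_n'$, and that $P_{t_n'-\theta_n}(\xi_n,\cdot)$ is within a
deterministic $o(1)$ of $\nu_{h_n}$. By the strong Markov property,
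\[
 \dtv\bigl(P_{t_n'}(\sigma_n,\cdot),\E\nu_{h_n}\bigr)
 \le\PP(|h_n'|>M)+o(1).
\]
The norms $|h_n'|$ are tight and $M$ is arbitrarily large. Hence the left
side tends to zero, and so does $\PP(h_n\ne h_n')$. Lemma~\ref{lem:clt}
now gives the limit $\Psi(aR_{0,k})$. Case (c) follows by exchanging the
types, which preserves $\lambda$ and $H_*$.

\emph{The invariant measure.} Take $t_n'=2\lambda^{-1}\log n$. By
\eqref{eq:hbound}, every sequence of configurations has a subsequence to
which one of the three cases applies with $a=0$. Applying this to
maximising configurations gives
\[
 \max_{\sigma\in\Omega_n}\dtv\bigl(P_{t_n'}(\sigma,\cdot),\nu\bigr)
 \longrightarrow0 .
\]
Since $\mu_n=\sum_\sigma\mu_n(\sigma)P_{t_n'}(\sigma,\cdot)$, we conclude
that $\dtv(\mu_n,\nu)\to0$.
\end{proof}

\section{Bulk and worst-case mixing}\label{sec:theorems}

It is enough to prove the profile limits for each fixed $s$. Indeed,
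declare all distances to be one at negative times. They are then
nonincreasing functions of $s\in\R$ with values in $[0,1]$. By
Lemma~\ref{lem:Psi}, $\mathcal P_i(s)=\Psi(e^{-s}R_{i,0})$, and each of
the claimed profiles is a continuous, strictly decreasing bijection from
$\R$ onto $(0,1)$. By P\'olya's theorem, pointwise convergence is then
uniform on $\R$, and the points at which a level $\epsilon$ is crossed
converge too. This yields the uniformity statements, both mixing-time
expansions, and Theorem~\ref{thm:worst}(i). It also yields
Theorem~\ref{thm:worst}(ii), because the times appearing there differ
from $T_n$ by amounts tending to $\pm\infty$.

\subsection{The bulk profiles}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By \eqref{eq:norm} and \eqref{eq:h},
$|h(\sigma_n,t_n+s/\lambda)|\to r(m)e^{-s}$. Apply
Proposition~\ref{prop:cases}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
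Every subsequence of maximising bulk configurations has a further
subsequence with a limiting density in
$[\varepsilon_0,1-\varepsilon_0]$. The preceding proof applies along it,
so the upper limit is at most $\mathcal G(r^*e^{-s})$. Bulk
configurations whose densities approach a maximiser of $r$ attain this
value in the limit.
\end{proof}

\subsection{Optimisation over all initial configurations}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Take $t_n'=T_n+s/\lambda$. Since
$\lambda/\min\{\kappa_1,\kappa_2\}=\gamma$, we have
$n^{\gamma+1/2}e^{-\lambda t_n'}=e^{-s}$. Proposition~\ref{prop:cases}
gives the following limits for $\mathscr D_n(t_n';\sigma_n)$.
\begin{itemize}
\item If the minority count diverges, the limit is zero, by
\eqref{eq:hbound}.
\item If $\sigma_n$ has $k$ ones, the limit is $\Psi(e^{-s}R_{0,k})$ when
$\beta=\gamma$, that is, when $\kappa_1\le\kappa_2$. Otherwise it is
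zero.
\item If $\sigma_n$ has $k$ zeros, the limit is $\Psi(e^{-s}R_{1,k})$
when $\kappa_2\le\kappa_1$. Otherwise it is zero.
\end{itemize}
Gamma laws increase stochastically with their shape, so
$\Psi(e^{-s}R_{i,k})\le\mathcal P_i(s)$ by Lemma~\ref{lem:Psi}, with
equality for $k=0$. Passing to subsequences of maximising configurations,
we obtain $\limsup_n\mathscr D_n(t_n')\le\mathcal P(s)$. The two constant
configurations give the matching lower bound.

The same list proves (iii) when $\kappa_1\ne\kappa_2$. When
$\kappa_1=\kappa_2$, we have $R_{i,0}=H_*W_{i,0}^{-1/2}$ for both $i$.
Comparing the shapes $\ell_1$ and $\ell_2$ gives
$\mathcal P_0\ge\mathcal P_1$ if $\iota_1\le\iota_2$, and
$\mathcal P_1\ge\mathcal P_0$ if $\iota_2\le\iota_1$.
\end{proof}

\appendix

\section{Auxiliary results on Gaussian mixtures}\label{app:gauss}

The density of $\Law(Z+R)$ with respect to $\Law(Z)$ is
$\Lambda(z)\defeq\E\,e^{Rz-R^2/2}$. In particular,
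$\Psi(R)=\frac12\E|\Lambda(Z)-1|$.

\subsection{Mixtures of product measures}

\begin{lemma}[Gaussian limit]\label{lem:clt}
Let $e_n\in\R^n$ be deterministic unit vectors with
$\max_x|e_{n,x}|\to0$. Let $h_n\in\R^n$ be random admissible vectors such
that $|h_n|\Rightarrow R<\infty$ and
$\bigl|h_n-|h_n|e_n\bigr|\to0$ in probability. Then
$\dtv(\E\nu_{h_n},\nu)\to\Psi(R)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Let $\eta_n\sim\nu$ and $S_n\defeq e_n\cdot\hat\eta_n$. Lindeberg's
theorem gives $S_n\Rightarrow Z$. By Skorokhod's representation, we can
realise the $h_n$ on one probability space so that $|h_n|\to R$ almost
surely, and the $\eta_n$ on another so that $S_n\to Z$ almost surely.
(Couple the scalars first, then sample the vectors from their conditional
laws.) We work on the product of the two spaces.

The hypotheses imply that $b_n\defeq\max_x|h_{n,x}|\to0$ in probability.
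With probability tending to one, Taylor's formula gives
\[
 \log f_{h_n}(\eta_n)=h_n\cdot\hat\eta_n
 -\frac12\sum_xh_{n,x}^2\hat\eta_{n,x}^2+O(b_n|h_n|^2).
\]
Given $h_n$, the variables $h_n\cdot\hat\eta_n-|h_n|S_n$ and
$\sum_xh_{n,x}^2(\hat\eta_{n,x}^2-1)$ are centred. Their variances are
$\bigl|h_n-|h_n|e_n\bigr|^2$ and at most $Cb_n^2|h_n|^2$, respectively.
Both variables therefore tend to zero in probability, and
\[
 f_{h_n}(\eta_n)\longrightarrow e^{RZ-R^2/2}
 \qquad\text{in probability}.
\]
Both sides are nonnegative with mean one, so the convergence holds in
$L^1$ by Scheff\'e's lemma. Integrating over the first space shows that
the density of $\E\nu_{h_n}$ with respect to $\nu$, evaluated at
$\eta_n$, converges to $\Lambda(Z)$ in $L^1$. The claim follows.
\end{proof}

\subsection{Properties of the profile}

\begin{lemma}[Monotonicity and continuity]\label{lem:Psi}
For $R$ with values in $[0,\infty)$,
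\begin{equation}\label{eq:Psi}
 \Psi(R)=\sup_{z\in\R}\{\E\,\Phi(z+R)-\Phi(z)\}.
\end{equation}
Consequently, $\Psi$ is nondecreasing for the stochastic order. If $R>0$
almost surely, then $s\mapsto\Psi(e^{-s}R)$ is a continuous, strictly
decreasing bijection from $\R$ onto $(0,1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
Since $\Lambda$ is nondecreasing, the supremum defining total variation
may be restricted to half-lines $(-z,\infty)$. This is \eqref{eq:Psi}.
It implies
\[
 |\Psi(aR)-\Psi(a'R)|\le\E\min\{1,|a-a'|R\},\qquad a,a'\ge0,
\]
which gives continuity and the limit zero as $s\to+\infty$. Suppose that
$R>0$. As $s\to-\infty$, the lower limit of $\Psi(e^{-s}R)$ is at least
$1-\Phi(z)$ for every $z$, so the limit is one. Finally,
$z\mapsto\E\,\Phi(z+e^{-s}R)-\Phi(z)$ is positive, continuous and
vanishes at $\pm\infty$, so it attains its supremum. Its value at a
maximiser increases strictly when $s$ is decreased. This proves strict
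monotonicity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
D.~Aldous and P.~Diaconis.
Shuffling cards and stopping times.
\emph{Amer. Math. Monthly}, 93:333--348, 1986.

\bibitem{BBL}
A.~D. Barbour, G.~Brightwell and M.~Luczak.
Convergence to equilibrium for density dependent Markov jump processes.
arXiv:2505.12926, 2025.

\bibitem{BHKK}
A.~D. Barbour, K.~Hamza, H.~Kaspi and F.~C. Klebaner.
Escape from the boundary in Markov population processes.
\emph{Adv. in Appl. Probab.}, 47:1190--1211, 2015.

\bibitem{BHP}
R.~Basu, J.~Hermon and Y.~Peres.
Characterization of cutoff for reversible Markov chains.
\emph{Ann. Probab.}, 45:1448--1487, 2017.

\bibitem{BP}
A.~Ben-Hamou and Y.~Peres.
Cutoff for a stratified random walk on the hypercube.
\emph{Electron. Commun. Probab.}, 23, 2018. arXiv:1705.06153.

\bibitem{DGM}
P.~Diaconis, R.~L. Graham and J.~A. Morrison.
Asymptotic analysis of a random walk on a hypercube with many dimensions.
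\emph{Random Structures Algorithms}, 1:51--72, 1990.

\bibitem{GP}
R.~Goenka and K.-I. Prodromidis.
Cutoff profile for the balanced generalized Bernoulli--Laplace model.
arXiv:2610.28550, 2026.

\bibitem{GJMM}
P.~Gon\c{c}alves, M.~Jara, R.~Marinho and O.~Menezes.
Sharp convergence to equilibrium for the SSEP with reservoirs.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 62:146--165, 2026.

\bibitem{KX}
W.~R. KhudaBukhsh and Y.~Xiang.
Cutoff profiles and boundary effects in the Togashi--Kaneko model of
autocatalytic reactions with weak mutations.
arXiv:2610.17775, 2026.

\bibitem{KL}
C.~Kipnis and C.~Landim.
\emph{Scaling Limits of Interacting Particle Systems}.
Springer, Berlin, 1999.

\bibitem{OTS}
S.~Olesker-Taylor and D.~Schmid.
Limit profile for the Bernoulli--Laplace urn.
arXiv preprint, 2024.

\bibitem{PS}
Y.~Peres and P.~Sousi.
Mixing times are hitting times of large sets.
\emph{J. Theoret. Probab.}, 28:488--519, 2015.

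\bibitem{Tavare}
S.~Tavar\'e.
The birth process with immigration, and the genealogical structure of
large populations.
\emph{J. Math. Biol.}, 25:161--168, 1987.

\bibitem{TK}
Y.~Togashi and K.~Kaneko.
Transitions induced by the discreteness of molecules in a small
autocatalytic system.
\emph{Phys. Rev. Lett.}, 86:2459--2462, 2001.

\end{thebibliography}

\end{document}
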